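\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\scl{\textnormal{scl}}
\def\PSL{\textnormal{PSL}}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Sharp certificates of incompressibility from scl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari \cite{Calegari_cert} showed that a surface $S$ for which $-\chi(S)$
exceeds the Gromov--Thurston norm by less than $2$ has no simple loop in its
kernel. We show that an excess of less than $2/(k+1)$ rules out all loops with
at most $k$ crossings, and that this is optimal for every $k$ and every genus.
For torsion-free targets the optimal threshold is asymptotic to $4/k$. We also
prove Calegari's experimental observation that $\scl([a,b][c,v])\to 3/2$ for
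random $v$, and find the exact rate.
\end{abstract}

\maketitle

This note determines how much the Gromov--Thurston norm can say about the
kernel of a map of a surface. Throughout, $S$ is a closed connected oriented
surface of genus at least $2$, and $f:S\to X$ is a map to a $K(G,1)$. The
{\em deficiency} of $f$ is
$$\delta(f)=-\chi(S)-\|f_*[S]\|.$$
We prove that if $f$ kills an essential loop with at most $k$ crossings, then
$\delta(f)\ge 2/(k+1)$, and that equality can occur
(Theorem~\ref{certificate}). If $G$ is torsion-free, the best bound for a given
$S$ is $4/k+O(k^{-3/2})$ (Theorem~\ref{torsion_free}). We then compute the
asymptotic deficiency of Calegari's random examples in $\PSL(2,\C)$
(Theorem~\ref{random}).

Non-injective representations of surface groups which kill no simple loop were
found by Cooper--Manning \cite{Cooper_Manning} and Louder \cite{Louder} in
$\PSL(2,\C)$, and by Mann \cite{Mann} in $\PSL(2,\R)$. Louder's can be made to
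kill no loop with at most $k$ crossings. Calegari \cite{Calegari_cert} used the
inequality $\delta(f)<2$ as a certificate for $k=0$, and pointed out that one
can reach larger $k$ by compressing in a finite cover. Arenas and Neumann-Coto
\cite{ANC} have since shown that a loop with $k$ crossings lifts to a simple
loop in degree less than $5(k+1)$, which gives the threshold $2/(5k+5)$.
Gaster \cite{Gaster} gave primitive loops which need degree about $k$, so
compressing one lift in one cover cannot reach $4/k$. For examples of small
deficiency, Calegari relied on the experimental observation that
$\scl([a,b][c,v])$ tends to $3/2$ for a long random word $v$.

Our method is to compress many loops at once. For Theorem~\ref{certificate}
they form an invariant random family in an infinite cover, and the denominator
$k+1$ comes from the local indicability of one-relator quotients of surface
groups. For Theorem~\ref{torsion_free} we mix lifts of two different elements
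of the kernel, using a metric of Aougab--Gaster--Patel--Sapir \cite{AGPS}.
Theorem~\ref{random} adapts two ideas of Calegari--Walker \cite{CW}: counting
combs to bound scl from below, and gluing equidistributed pieces to bound it
from above. A related lower bound of order $n/\log n$ on the lifting degree of
random curves is due to Aougab--Gaster \cite{AG}.

For background on scl and on the norm see \cite{Calegari_scl,Gromov}. The norm
$\|\alpha\|$ is the infimum of $-\chi(T)/m$ over closed oriented surfaces $T$
without sphere components that represent $m\alpha$. It is half the $\ell^1$
norm, so by duality $2\|\alpha\|$ is the supremum of $\langle c,\alpha\rangle$
over invariant alternating cocycles $c:G^3\to[-1,1]$. Crossings are the double
points of a generic loop. Their number is minimized by a primitive closed
geodesic, after perturbing away multiple points. If an essential primitive loop
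$\beta$ (i.e.\ not a proper power) has minimal crossing number $j$, then that
of $\beta^p$ is
\begin{equation}\label{powers}
p^2j+p-1\ \ge\ p(j+1)-1;
\end{equation}
see \cite{dGS}. We also use Hall's completion \cite{Stallings}: an immersion
of finite graphs with at most $D$ vertices over each vertex extends to a cover
of degree $D$, possibly disconnected.

\begin{theorem}[Certificate]\label{certificate}
Let $k\ge0$. If $\delta(f)<2/(k+1)$, then $f$ kills no essential loop with at
most $k$ crossings. More precisely, if $\beta$ is an essential primitive loop
with $j$ crossings and $f(\beta)$ has finite order $p$, then
$\delta(f)\ge 2/(p(j+1))$.
\end{theorem}

The proof needs two Propositions. Recall that a group is {\em locally
indicable} if every nontrivial finitely generated subgroup maps onto $\Z$. The
first Proposition extends the greedy algorithm on $\Z$ to such groups.

\begin{proposition}[Independent sets]
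Let $Q$ be a countable locally indicable group, and let $g_1,\dots,g_k$ be
nontrivial elements. There is a random subset $I\subset Q$ with left-invariant
law such that $I\cap Ig_i=\emptyset$ for all $i$, and $\Pr(1\in I)\ge1/(k+1)$.
\end{proposition}
\begin{proof}
We induct on $k$, taking $I=Q$ if $k=0$. We may assume that the $g_i$ generate
$Q$, since we can use independent copies of a solution on the left cosets of
the subgroup they generate. Choose a surjection $\phi:Q\to\Z$. After reordering
and inverting the $g_i$, there is $j<k$ with $\phi(g_i)=0$ for $i\le j$ and
$\phi(g_i)<0$ for $i>j$.

Let $J_0,J_1,\dots$ be independent copies of a solution for $g_1,\dots,g_j$.
Define $I\subset\{\phi\ge0\}$ one level at a time: if $\phi(x)=m$, put $x$ in
$I$ when $x\in J_m$ and $xg_i\notin I$ for all $i>j$. Then
$I\cap Ig_i=\emptyset$ for all $i$, and the law of $I$ is invariant under
$\ker\phi$. Write $p_m=\Pr(x\in I)$ for $\phi(x)=m$. Since $J_m$ is independent
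of the lower levels,
$$(j+1)p_m\ge1-\sum_{i>j}p_{m+\phi(g_i)}\qquad(m\ge0).$$
Summing gives $(k+1)(p_0+\dots+p_{M-1})\ge M$. Choose $t$ with $\phi(t)=1$,
average the laws of $t^{-m}I$ over $0\le m<M$, and take a weak limit along a
subsequence. The limit is invariant under $\ker\phi$ and $t$, and has the
required properties.
\end{proof}

Let $\hat S\to S$ be a regular cover with deck group $\Gamma$, and lift a cell
decomposition of $S$. Consider a random family of finite subcomplexes of
$\hat S$ with $\Gamma$-invariant law. To define its {\em density}, spread a
unit of mass over the cells of each member, and take the expected total mass on
a set of orbit representatives of the cells. By the mass transport principle
\cite{BLPS}, all equivariant ways of spreading the mass give the same answer.
The same applies if the members carry weights.

Suppose that the $1$-skeleton is trivalent. A {\em rim} of an embedded circle
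in the $1$-skeleton is the set of faces which meet it on a given side.

\begin{proposition}[Random compression]
Suppose $f_*$ factors through $\Gamma$. Let $\mathcal C$ be an invariant random
family of disjoint embedded circles in the $1$-skeleton of $\hat S$, of density
$\rho$. Suppose that no face lies in two of their rims, and that cutting
$\hat S$ along $\mathcal C$ produces no compact component. Then
$\delta(f)\ge2\rho$.
\end{proposition}
\begin{proof}
A {\em block} is a rim of a circle of $\mathcal C$, or a single face lying in
no such rim. Blocks are connected in the cut surface. Call two blocks adjacent
if they share an edge not on $\mathcal C$. This defines a locally finite graph
with infinite components.

Give the faces independent uniform labels in $[0,1]$, give each block the least
label of its faces, and mark the blocks with label less than $\epsilon$. Assign
each block to the nearest marked block, breaking ties by least label. The
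blocks assigned to one marked block form a {\em region}, whose {\em capital} is
the face of least label in the marked block. Regions are connected, since all
blocks on a shortest path to the chosen marked block make the same choice. They
are almost surely finite, by mass transport from faces to capitals. Their
density is at most $\epsilon F$, where $F$ is the number of faces of $S$.

By trivalence, a region $R$ is a compact subsurface of the cut surface. If it
contains $b$ rims, it has $b$ boundary circles on $\mathcal C$. It has at least
one more, since it is not a whole component. Thus $\chi(R)\le1-b$, and the
density of regions weighted by $\chi$ is at most $\epsilon F-2\rho$.

Let $\Lambda\subset\hat S$ be the union of the boundaries of the regions. Its
vertices have valence $2$ or $3$; let $\tau$ be the density of those of valence
$3$. Count all open cells with sign $(-1)^{\dim}$. Those in $\Lambda$
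contribute density $-\tau/2$, and those interior to $R$ add up to $\chi(R)$.
Hence
$$\chi(S)\le-\tau/2+\epsilon F-2\rho.$$

It remains to show that $2\|f_*[S]\|\le\tau$. Let $c:G^3\to[-1,1]$ be an
invariant alternating cocycle, and let $L_0$ be an equivariant map from the
faces of $\hat S$ to $G$. The faces are the vertices of the dual triangulation,
and $f^*c$ is represented by $c(L_0P_0,L_0P_1,L_0P_2)$. Let $LP$ be the value
of $L_0$ on the capital of the region of $P$. The cochain
$\mathbb E\,c(LP_0,LP_1,LP_2)$ is $\Gamma$-invariant. It also represents
$f^*c$, since by the prism formula the difference is the coboundary of the
invariant cochain
$$\mathbb E\bigl[c(L_0P_0,LP_0,LP_1)-c(L_0P_0,L_0P_1,LP_1)\bigr].$$
As $c$ is alternating, a triangle contributes only when $P_0,P_1,P_2$ lie in
distinct regions, and then it is dual to a trivalent vertex of $\Lambda$. So
$\langle c,f_*[S]\rangle\le\tau$. Now let $\epsilon\to0$.
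\end{proof}

\begin{proof}[Proof of Theorem~\ref{certificate}]
By \eqref{powers} it is enough to prove the second statement, and we may take
$\beta$ to be a slightly perturbed geodesic. Let $Q=\pi_1(S)/\ncl\beta$, and
let $S_Q$ be the corresponding infinite cover. Hempel \cite{Hempel} proved that
$Q$ is locally indicable, and that the lifts of $\beta$ to $S_Q$ are homotopic
to simple loops. For our choice of $\beta$ they are therefore simple. Howie
\cite{Howie} proved that the $2$-complex $S\cup_\beta D^2$ is aspherical; see
also \cite{ADL}.

The lifts of $\beta$ are the circles $x\hat\beta$ for $x\in Q$. The crossings
of $\beta$ give elements $g_1,\dots,g_j$ of $Q$, nontrivial because the lifts
are simple, such that distinct lifts $x\hat\beta$ and $y\hat\beta$ meet only if
$y=xg_i^{\pm1}$ for some $i$. The Independent sets Proposition gives an
invariant random family $\mathcal C_Q$ of disjoint lifts, of density at least
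$1/(j+1)$. Cutting along $\mathcal C_Q$ produces no compact component. Indeed,
such a component, capped off with disks, would give a nonzero $2$-cycle in the
universal cover of $S\cup_\beta D^2$.

Stretch each crossing of $\beta$ to a short edge traversed by both strands, and
extend the resulting graph to a trivalent cell decomposition of $S$. Disjoint
lifts are a definite distance apart, so if the faces are small enough, no face
lies in two rims of $\mathcal C_Q$.

Finally let $\Gamma$ be the image of $\pi_1(S)$ in $G\times Q$, and pull
$\mathcal C_Q$ back to the corresponding cover $\hat S$. Every circle upstairs
covers $\beta$ with degree $p$, so this family has density at least
$1/(p(j+1))$. It satisfies the hypotheses of the Random compression
Proposition.
\end{proof}

\begin{example}\label{sharp}
Theorem~\ref{certificate} is sharp for every $S$ and $k$. Let $a$ be a
nonseparating simple loop, let $p=k+1$, and let $G=\pi_1(S)/\ncl{a^p}$. The
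loop $a^p$ has $k$ crossings. Map $G$ to $\Z/p\Z$ sending $a$ to $1$, with
kernel $G'$. In the induced cover $S'$ of $S$, the preimage of $a$ is a single
nonseparating simple loop $a'$, and
$G'=\pi_1(S')/\ncl{a'}=\pi_1(\Sigma)*\Z$, where $\Sigma$ is the result of
compressing $a'$. If $T$ represents $mf_*[S]$, its induced $p$-fold cover maps
to $\Sigma$ with degree $m$. Hence
$$-p\chi(T)\ge-m\chi(\Sigma)=m(-p\chi(S)-2),$$
so $\delta(f)\le 2/p$, and equality holds by the theorem.
\end{example}

\begin{example}\label{sharp_tf}
Let $b$ be a simple loop crossing $a$ once, and put $p=\lfloor k/2\rfloor+1$.
The loops $a$, $ba^{-1}b^{-1}$ and their product are the boundary loops of a
pair of pants, so $[a^p,b]=a^p(ba^{-1}b^{-1})^p$ can be drawn with $2p-2\le k$
crossings. It is primitive, so $G=\pi_1(S)/\ncl{[a^p,b]}$ is torsion-free by
Hempel's theorem. Since $G$ maps to $\pi_1(S)/\ncl{a^p}$, and maps do not
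increase the norm, $\delta(f)\le2/p\le4/(k+1)$.
\end{example}

The factor of $2$ between these examples is a real effect of torsion.

\begin{theorem}[Torsion-free certificate]\label{torsion_free}
There is a constant $C$, depending only on $S$, with the following property.
If $G$ is torsion-free, $k\ge1$ and $\delta(f)<4/(k+C\sqrt k)$, then $f$ kills
no essential loop with at most $k$ crossings.
\end{theorem}

Write $S$ as a union of pairs of pants joined by annuli. Each pair of pants is
a thickened theta graph, and each of its three boundary circles, or
{\em cuffs}, is parallel to a circuit of length two. A {\em spiral} about a
cuff is a reduced path in this circuit, and its number of {\em turns} is half
its length. A {\em passage} is a path which leaves a theta graph through a
cuff, crosses the annulus with any amount of twisting, and ends on the theta
graph beyond.

Say that a loop has {\em size} $r$ and {\em loads} $L_s$ if it is homotopic to
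a concatenation of at most $r$ edges, spirals and passages, such that the
spirals about each cuff $s$ make at most $L_s$ turns in all, and each arc
between consecutive passages is essential in its pair of pants.

\begin{proposition}[Packing]
Suppose the cuffs have infinite order in $G$. Take $m$ essential loops of size
$r$ in the kernel, with repetitions allowed. Suppose that their average load is
at most $K$ on each cuff, and that these averages add up to at most $2K$. Then
$\delta(f)\ge2/(K+O(r))$.
\end{proposition}
\begin{proof}
Fix a pair of pants with theta graph $\Theta$. An essential arc lifts to an arc
between two distinct boundary lines of the thickened universal cover of
$\Theta$. The corresponding lines in the tree either share one edge or are
joined by a bridge. In the first case take a copy of $\Theta$. In the second,
take a copy of the bridge with a circuit of length two attached at each end. In
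both cases we get a graph immersed in $\Theta$. In its thickening, our arc
lifts, up to twisting at the ends, to a simple arc between two boundary circles
of degree one. For a loop with no passages we take an immersed circle instead.

Form the disjoint union of these graphs over all the arcs and loops in this
pair of pants. Apart from $O(mr)$ edges, it consists of $O(mr)$ spirals lying
in bridges or circles. Let these make $\ell_1,\ell_2,\ell_3$ turns about the
three cuffs.

The circuits of two different cuffs share an edge of $\Theta$. Take a copy of
this edge in the interior of a spiral of each kind, and identify the two
copies, with their endpoints. The graph is still immersed. The two strands stay
disjoint, since each runs next to its own cuff. We repeat this move, using each
vertex at most once and sparing one edge of each circle. By dividing the
spirals about each cuff into two portions, one for each of the other cuffs, we
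can pair off all but $\max(0,2\max\ell_i-\sum\ell_i)+O(mr)$ of the turns. The
number of vertices over each vertex of $\Theta$ is then at most
$$\max\bigl(\ell_1,\ell_2,\ell_3,\tfrac12(\ell_1+\ell_2+\ell_3)\bigr)+O(mr)
\le mK+O(mr).$$

Complete these graphs to covers of the pairs of pants, all of the same degree
$D=mK+O(mr)$. For each passage, join its two boundary circles of degree one by
an annulus. This annulus carries just one strand, so twisting creates no
crossings. We obtain a compact surface $T\to S$ with $\chi(T)=D\chi(S)$,
containing disjoint simple lifts of the $m$ loops. Compress them all to get
$T'\to X$.

No component of $T'$ is a disk, since the cuffs have infinite order. Suppose
some component is a sphere. A lift without passages can be joined to
$\partial T$ on both sides, at the spared edge. A lift with a passage crosses
the core of that annulus once, and this core misses the other lifts. So the
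sphere comes from an entire closed component of $T$, which covers $S$. In that
case $\|f_*[S]\|=0$ and $\delta(f)\ge2$, and we are done.

Otherwise, by residual finiteness of free groups, $T'$ has covers of
arbitrarily large degree $N$ with $o(N)$ boundary circles. The boundary has
total signed degree zero over each annulus of $S$. So we can close up such a
cover with planar surfaces mapping to the annuli, at a cost of $o(N)$ in Euler
characteristic. The result has no sphere components and represents $NDf_*[S]$.
Hence $D\|f_*[S]\|\le-\chi(T')=-D\chi(S)-2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion_free}]
Suppose $f$ kills an essential loop $\gamma$ with at most $k$ crossings. As $G$
is torsion-free, we may take $\gamma$ to be primitive, by \eqref{powers}. We
may also assume that all essential simple loops have infinite order in $G$,
since otherwise $\delta(f)\ge2$.

By the main theorem of \cite{AGPS}, there is a hyperbolic metric on $S$ in
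which the geodesic $\gamma$ has length $O(\sqrt k)$; here and below, constants
depend only on $S$. Choose a pants decomposition of bounded length. The seams
cut each pair of pants into two hexagons, and are dual to the edges of its
theta graph. By the collar lemma (see \cite{Buser}), slightly shrunken standard
collars of the pants curves have the following properties for some
$\eta=\eta(S)>0$. Their lifts to the universal cover are $\eta$ apart. Each
half-collar meets only the two seams that end on its cuff. A point of a seam
outside the collars is at distance at least $\eta$ from the other seams of
either hexagon. Consequently $\gamma$ makes $O(\sqrt k)$ visits to collars, and
crosses $O(\sqrt k)$ seams outside them.

A visit which crosses the collar is a passage. Any other visit stays on the
side of one cuff, and winds some real number $t>0$ of times around it. Put
$\nu=\lceil t\rceil-1$. Up to $O(1)$ edges, this visit is a spiral of at most
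$\nu$ turns. In the universal cover of the half-collar, arcs with linked
endpoints cross. So the visit crosses itself at least $\nu$ times, and two
visits about the same cuff with $t\ge t'$ cross each other at least $2\nu'$
times.

Thus $\gamma$ has size $O(\sqrt k)$, and its load at a cuff can be taken to be
the sum of the numbers $\nu$ there. Let $s$ be a cuff of largest load, and
write this load as $\nu+A$, where $\nu$ belongs to the visit about $s$ that
winds most. Let $B$ be the sum of the other loads. Counting crossings gives
\begin{equation}\label{loads}
\nu+3A+B\le k.
\end{equation}
It suffices to apply the Packing Proposition with $K=k/2$. If $\nu+A\le k/2$,
we apply it to $\gamma$ alone. Otherwise \eqref{loads} gives $A<k/4$ and
$B<k/2$.

In this case write $\gamma=a^qu$, where $a$ is the circuit of $s$, and $a^q$ is
the spiral of the distinguished visit, up to one edge. Since $f(u)$ is a power
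of $f(a)$, the loop $\kappa=aua^{-1}u^{-1}$ is in the kernel. It is essential
because $\gamma$ is not a power of $a$. If $\gamma$ has passages, and
$\sigma_1a^q\sigma_2$ is its arc through the distinguished visit, then the arcs
of $\kappa$ are $\sigma_1a^{-1}\sigma_1^{-1}$, $\sigma_2^{-1}a\sigma_2$, and
two copies of each other arc of $\gamma$. By convexity of the lifted collar,
the lift of $\gamma$ through this visit never meets the axis of $a$. So $a$
moves the boundary lines on which the lifted arc ends, and the two new arcs are
essential. Hence $\kappa$ has size $O(\sqrt k)$, load $2A$ at $s$, and total
load $2B$ elsewhere.

Put $\theta=\min(2,k/(2B))\in(1,2]$, and take copies of $\gamma$ and $\kappa$
in the proportions $2-\theta$ and $\theta-1$. The average loads away from $s$
add up to $\theta B\le k/2$. The average load at $s$ is
$(2-\theta)\nu+\theta A$. If $\theta=2$, this is $2A<k/2$. If not,
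\eqref{loads} bounds it by
$$\max\Bigl(2-\theta,\frac\theta3\Bigr)\Bigl(1-\frac1{2\theta}\Bigr)k
=\max\Bigl(\frac52-\theta-\frac1\theta,\ \frac{2\theta-1}6\Bigr)k\le\frac k2.$$
So the Packing Proposition applies with $K=k/2$ here too.
\end{proof}

We turn to Calegari's examples. Capital letters $A,B,C$ now denote the inverses
of $a,b,c$.

\begin{theorem}[Random words]\label{random}
Let $v$ be a uniformly random reduced word of length $n$ in the free group
$\langle a,b,c\rangle$, and let $w=[a,b][c,v]$. Then
$$\scl(w)=\frac32-(3+o(1))\frac{\log_5n}{n},$$
where $o(1)$ tends to zero in probability.
\end{theorem}

We prove the two inequalities separately. Put
$\lambda=\lfloor\log_5n\rfloor$, and fix a small $\epsilon>0$ with $1/\epsilon$
an integer. The constants in $O(\epsilon)$ are absolute, and ``almost always''
means with probability tending to $1$. Note that, given the letters of $v$
outside an interval of length $t$, this interval reads a prescribed word with
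probability at most $2\cdot5^{-t}$. Also, two prescribed distinct intervals of
length $t$ in $v^{\pm1}$ read the same word with probability $O(5^{-t})$, even
if they overlap.

\begin{proposition}[Lower bound]
Almost always, $\scl(w)\ge3/2-(3+O(\epsilon))\lambda/n$.
\end{proposition}
\begin{proof}
The cyclic reduction of $w$ is $xyCy^{-1}$, where $x$ is a cyclic permutation
of $abABc$. Almost always, $y$ is $v$ with at most $\lambda$ letters removed
from each end, and no word of length $3\lambda$ occurs twice in $v^{\pm1}$.

Call an interval $D$ of length $\lambda^3$ in $v$ {\em good} if the following
hold.
\begin{enumerate}
\item[(G1)] No word of length at least $\epsilon\lambda$ occurs in $D^{\pm1}$
and has a second occurrence in $D^{\pm1}$ or within $2\lambda^3$ of an end of
$v^{\pm1}$.
\item[(G2)] If $y_1,y_2$ are subwords of $D^{\pm1}$ and $y_1y_2$ occurs in
$v^{\pm1}$ outside $D$, then $|y_1|+|y_2|\le(1+\epsilon)\lambda$.
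\item[(G3)] Let $j\le1/\epsilon$, let $e_1\cdots e_j$ be a subword of
$D^{\pm1}$, and let $t_0,\dots,t_j$ be words of length at most $\lambda$, with
$t_0,t_j$ empty. If each $z_i=t_{i-1}^{-1}e_it_i$ occurs in $v^{\pm1}$ outside
$D$, then $\sum|e_i|+\sum|t_i|\le(j+\epsilon)\lambda$.
\end{enumerate}
Each condition fails with probability at most $\lambda^{O(1)}n^{-\epsilon}$.
For (G1) and (G2) this is a union bound. For (G3), there are $\lambda^{O(1)}$
choices for the lengths and for the location of $e_1\cdots e_j$. Expose
$z_1,\dots,z_j$ in turn, and then $D$. If $z_i$ is disjoint from its
predecessors, it has at most $2n$ locations, and it begins correctly with
probability at most $2\cdot5^{-|t_{i-1}|}$. Otherwise it has $\lambda^{O(1)}$
locations. Since $|t_{i-1}|\le\lambda$, either case contributes a factor of at
most $\lambda^{O(1)}n5^{-|t_{i-1}|}$. Finally $D$ contributes
$2\cdot5^{-\sum|e_i|}$, which proves the claim. So almost always only $o(n)$ of
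the intervals are bad. Fix such a $v$.

Recall from \cite{Culler,Calegari_scl} that $\scl(w)$ is the infimum of
$-\chi(Y)/2N$ over fatgraphs $Y$ whose boundary circles read positive powers of
$xyCy^{-1}$ of total degree $N$, the two sides of each edge reading inverse
words. We make $Y$ trivalent by allowing edges of length zero. We may assume
$-\chi(Y)\le3N$, so there are at most $6N$ vertices and $9N$ edges.

Call an edge {\em aligned} if it pairs a letter $v_t$ of $y$ with the
corresponding letter $v_t^{-1}$ of $y^{-1}$. Since $x$ and $C$ are cyclically
reduced, the whole edge then consists of such pairs. Any other edge has length
at most $10\lambda$. For a position $t$ in $y$, let $s(t)$ be the number of
copies of $v_t^{\pm1}$ on unaligned edges. We claim that
\begin{equation}\label{insert}
3N\le-\chi(Y)+s(t).
\end{equation}
To see this, insert a new generator $d$ into $v$ after $v_t$. Up to an
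automorphism, $w$ becomes $[a,b][c,d]$, which has scl equal to $3/2$. On
aligned edges the insertion just lengthens the edge. At each of the other
$s(t)$ places, attach a loop labeled $d$. This creates equal numbers of
boundary circles reading $d$ and $d^{-1}$, which we glue in pairs. The
resulting surface proves \eqref{insert}. So it suffices to find $t$ with
$s(t)\le(6+O(\epsilon))N\lambda/n$.

Each point of $\partial Y$ has a position in $[0,n]$, if we collapse $x$ and
$C$ to the ends of $y$. Cut $[0,n]$ into {\em districts} at those points of a
residue class mod $\lambda^3$ which lie in $[\lambda^3,n-\lambda^3]$. The first
and last districts are {\em outer}. The others are {\em inner}, and are good or
bad as above. A vertex of $Y$ is {\em exceptional} if one of its three corners
is within $10\lambda$ of a cut. By averaging, we can choose the residue class
so that there are $o(N)$ exceptional vertices and the good districts have total
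length $n-o(n)$.

A side of an edge is {\em active} if it lies in a good district and the
opposite side lies in a different inner district. Let $\mathcal A$ be the total
length of the active sides. By (G1), the sum of $s(t)$ over the good districts
is at most $\mathcal A+O(\epsilon)N\lambda$. So it suffices to show that
$\mathcal A\le(6+O(\epsilon))N\lambda$.

Give an edge $e$ the weight $\min(|e|,\lambda)$ if it has an active side, and
weight zero otherwise. Charge each corner $\lambda/2$ for each of the two
adjoining sides that is active. Unless both are active, charge it also the
weight of the opposite edge at its vertex. Break each run of consecutive active
sides of $\partial Y$ at the exceptional vertices, and then after every
$1/\epsilon$ sides. This makes $O(\epsilon)N$ breaks. Apply (G3) to each piece,
taking the $e_i$ to be its sides, and the $t_i$ to be the edges opposite its
interior corners, truncated to their weights. Every edge is opposite two
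corners, so we obtain
$$\mathcal A+2\cdot(\text{total weight})\le(\text{total charge})
+O(\epsilon)N\lambda.$$
By (G2), an active side has length at most $(1+\epsilon)\lambda$. Hence
\begin{equation}\label{charge}
2\mathcal A\le(\text{total charge})+O(\epsilon)N\lambda.
\end{equation}

An exceptional vertex has charge $O(\lambda)$. For the other vertices there are
four cases.
\begin{itemize}
\item If at least two corners are in outer districts, or all three are in one
district, then no side is active and the charge is zero.
\item If just one corner is in an outer district, then only one edge can have
active sides, and the charge is at most $2\lambda$.
\item If the corners are in three distinct inner districts, then each adjoins
two active sides or none, and the charge is at most $3\lambda$.
\item Suppose two corners are in an inner district $D$ and the third is in
another inner district. Only two edges can have active sides. If $D$ is good,
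their weights add up to at most $(1+\epsilon)\lambda$ by (G2), and the charge
is at most $(3+\epsilon)\lambda$. If $D$ is bad, at most two sides are active,
and the charge is at most $3\lambda$.
\end{itemize}

Finally, $\sum_ts(t)\le180N\lambda$, so some position of $y$ in the first
district has $s(t)=o(N)$. Thus $N-o(N)$ aligned edges pass this position, and
the lower end of each is at a vertex with two corners in the first district.
These vertices are distinct, since otherwise $\partial Y$ would pass from
$y^{-1}$ to $y$ without reading $x$. The last district gives $N-o(N)$ more such
vertices. So at least $2N-o(N)$ vertices have charge zero, and the total charge
is at most $(12+O(\epsilon))N\lambda$. Now apply \eqref{charge}.
\end{proof}

For the upper bound, thicken the rose on $a,b,c,d$ to the genus $2$ surface
with boundary $[a,b][c,d]$. The rose on $a,b,c$ thickens to a subsurface with
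$\chi=-2$ and boundary circles $abABc$ and $C$. From now on, a {\em graph} is
a finite graph immersed in this smaller rose, and {\em strands} are reduced
edge paths drawn disjointly and simply in its thickening. We want many strands
reading $v$ in a graph with few vertices.

A {\em port} is a designated vertex of valence one which is the initial vertex
of an $a$-edge. A {\em junction} is a graph with ports, together with strands
called {\em arcs}, such that each arc joins two distinct ports and no two arcs
join the same pair. A {\em cable} is an embedded path, with interior vertices
of valence two, along which strands run in parallel from end to end.

\begin{proposition}[Junction]
There is a junction with $K\ge10$ arcs, at most $(1/6+\epsilon)K$ vertices and
at most $\epsilon K$ ports, with the following property. All but two of the
ports are paired, paired ports carry equally many arcs, and joining each pair
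by a cable connects the arcs into a single strand between the unpaired ports.
\end{proposition}
\begin{proof}
Take the $h$-fold cyclic cover of the rose given by the exponent sum of $c$.
Its thickening has two boundary circles, and so has genus $h$. Detach the
initial end of an $a$-edge to make a port. There are now $h+1$ vertices, and
the genus is at least $h-1$. A one-vertex triangulation of the capped-off
surface gives at least $6h-9$ disjoint strands from the port to itself. The
elements of the fundamental group that they represent, and their inverses, are
distinct and nontrivial. Pass to a finite regular cover in whose deck group
they remain so. This is a junction in which all ports carry equally many arcs.

Let $p$ be its number of ports. Put a copy at each vertex of a finite
$p$-regular graph of girth at least $h$, and pair the ports along the edges. If
there are $K$ arcs in all, then there are $(1/6+O(1/h))K$ vertices and $O(K/h)$
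ports. The arcs join up into closed strands. These project to closed walks
without backtracking, so there are at most $K/h$ of them.

We can split a port in two by attaching paths reading $bA$ and $cA$, and
sending any initial segment of its arcs down one path and the rest down the
other. We split its partner to match. Two such moves give any chosen closed
strand a pair of ports to itself. Do this for every closed strand, obtaining
pairs $x_i,x_i'$, and then pair $x_i'$ with $x_{i+1}$ instead. This adds
$O(K/h)$ vertices and ports and leaves a single strand. Now take $h$ large.
\end{proof}

\begin{proposition}[Folding]
Suppose a graph contains oriented cables of length at least $3$, with disjoint
interiors, and each word of length $L$ is read by at most $c_L$ of them. Then
their interiors can be replaced by $O(\sum_Lc_L5^L)$ vertices, keeping their
endpoints, and keeping the strands disjoint and their words unchanged.
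\end{proposition}
\begin{proof}
Fix $L$, and put $r=\lceil\log_5L\rceil$ and $M=5^r\ge L$. A reduced word $u$
of length $L-2r$ has $M$ extensions $p_iu$ and $M$ extensions $uq_j$ by $r$
letters. Number each set from left to right in the thickened Cayley tree, as
seen when traveling along $u$. For fixed $u$ and fixed $j-i$, the paths
$p_iuq_j$ have distinct endpoints, in the same order at both ends. So they can
be drawn disjointly in the subtree that they span, which has at most $L+3M$
vertices. Substitute this tree for up to one cable reading each of these words.
The edge labels at the endpoints do not change, so the graph stays immersed.
There are $O(5^L/M^2)$ words $u$ and fewer than $2M$ differences $j-i$, and for
each choice we need at most $c_L$ trees.
\end{proof}

\begin{proposition}[Upper bound]
Almost always, $\scl(w)\le3/2-(3-O(\epsilon))\lambda/n$.
\end{proposition}
\begin{proof}
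Fix a junction as above, and let $m_1,\dots,m_K$ be the words of its arcs, in
order along the single strand. Each begins with $a$ and ends with $A$. Put
$$\ell=\lfloor(\tfrac12-\epsilon)\lambda\rfloor,\qquad
W=\lfloor\sqrt\lambda\rfloor,\qquad T=(K+1)\ell+KW+\sum|m_i|.$$
Cut $v$ into $H=\lfloor n/T\rfloor$ {\em chunks} of length $T$ and a remainder.
A {\em parsing} of a chunk is a factorization $u_0m_1u_1\cdots m_Ku_K$ without
cancellation, with $\ell\le|u_i|<\ell+W$ for $i<K$. Then
$\ell<|u_K|\le\ell+KW$. Let $P$ be the expected number of parsings of a chunk,
and call a chunk {\em regular} if it has at least $(1-2\epsilon)P$ of them.

The letters of $v$ form a stationary finite Markov chain. By the large
deviation bound for such chains, outside an event of probability
$O(Te^{-c'W})$ for some $c'>0$, every window of $W$ starting positions in a
chunk contains at least $1-\epsilon/K$ times the expected number of occurrences
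of each $m_i$. Choosing the occurrences one after another shows that such a
chunk is regular. So almost always, the irregular chunks and the remainder have
total length $o(n/\lambda)$.

Let $U$ be the set of words $u$ with $Aua$ reduced and $\ell\le|u|<\ell+W$. Let
$\mu$ be the probability measure on $U$ proportional to $5^{-|u|}$; it is
invariant under inversion. The probability that a chunk has a parsing with
given $u_0,\dots,u_{K-1}$ is proportional to $\prod_{i<K}5^{-|u_i|}$. So for
$1\le i\le K-2$, the expected number of parsings of all the chunks with
$(u_i,u_{i+1})=(u,u')$ is $HP\mu(u)\mu(u')$. Similarly, the expected numbers
with $u_0=u$ and with $u_K=u$ are $HP\mu_0(u)$ and $HP\mu_K(u)$, for
probability measures $\mu_0,\mu_K$ which are constant on the admissible words
of each length.

All these expectations, when nonzero, exceed $n^\epsilon$, while one chunk has
at most $W^K$ parsings. The even chunks are independent up to an error
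$O(n5^{-T})=o(1)$ in total variation, and so are the odd ones. By Chernoff's
inequality, almost always every one of these counts is at most $1+\epsilon$
times its expectation. Fix such a $v$.

Give each regular chunk the mass $(1-4\epsilon)/H$, divided equally among its
parsings. Under this measure, the distribution of each pair $(u_i,u_{i+1})$
above is bounded pointwise by $\mu\times\mu$, and those of $u_0,u_K$ by
$\mu_0,\mu_K$. The differences from $\mu\times\mu$ are nonnegative, and
consecutive ones have the same marginal in their common coordinate. So they are
the pair distributions of a Markov measure on $U^{K-1}$. Add this measure,
calling its points {\em dummies}. We obtain a rational probability measure
$\nu$ on {\em labels}, meaning parsings and dummies, under which each of these
pairs has law exactly $\mu\times\mu$.

Now decorate the junction at random. Give each paired port an independent word
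with law $\mu$, to be read outward along its cable. Given these words, label
the arcs independently. The label of the $i$th arc has law $\nu$, conditioned
on $u_{i-1}^{-1}$ being the word at its initial port and $u_i$ the word at its
terminal port. We impose no condition at the unpaired ports.

The arcs at a paired port lead to distinct other ports. So, given only the word
at this port, their labels are independent, and each has law $\nu$ conditioned
on this one word. The same description holds at the partner port. Therefore the
data seen at the two ports have the same law, after inverting the word and
matching the arcs along the cable.

All the probabilities are rational. Take $R$ copies of the junction, for a
suitable $R$, decorated in exactly these proportions. Match the copies of each
paired port with copies of its partner carrying the same data, and join them by
cables reading the prescribed words. This gives $R$ strands, each with a
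constant label, and each label $z$ occurs on $R\nu(z)$ of them. Erase the dummy
strands. Extend each other strand by two new cables reading its $u_0$ and
$u_K$. Now every regular chunk is read by exactly $m=(1-4\epsilon)R/H$ strands.

Admissible words form a definite fraction of the reduced words of each length.
So the Folding Proposition reduces all the cables to $O(\epsilon)KR$ vertices.
Add $m$ separate paths for each irregular chunk and for the remainder, and join
the strands end to end. Since $HK\le n/\ell$, we obtain $m$ strands reading $v$
in a graph with
$$N\le(\tfrac16+O(\epsilon))KR+m\cdot o(n/\lambda)
\le(\tfrac13+O(\epsilon))\,mn/\lambda$$
vertices. The $2m$ endpoints are distinct, and no strand passes through them.

Add a $d$-edge from the start of each strand to its end, and complete to a
cover of degree $N$ of the genus $2$ surface. This cover contains $m$ disjoint
simple loops reading $vd^{-1}$. They die under $d\mapsto v$, so we can compress
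them. Each is alone on its $d$-edge, so no closed component appears. No disk
appears, since $w$ has infinite order. Hence $2N\,\scl(w)\le3N-2m$.
\end{proof}

Letting $\epsilon\to0$ in the two bounds proves Theorem~\ref{random}.

\begin{example}
Let $G=\langle a,b,c,x,y\mid[a,b][c,v]=[x,y]\rangle$, with $v$ random of length
$n$. As explained in \cite{Calegari_cert}, Ex.~1, this torsion-free group has
an all-loxodromic embedding in $\PSL(2,\C)$, and it receives a non-injective
map $f$ from the closed surface of genus $3$, whose class has norm
$1+2\,\scl(w)$. By Theorem~\ref{random}, $\delta(f)=(6+o(1))(\log_5n)/n$. So
Theorem~\ref{torsion_free} almost always certifies that every essential loop in
the kernel has at least $(2/3-o(1))\,n/\log_5n$ crossings.
\end{example}

For torsion-free groups we have not found the exact threshold for each $k$.
Theorems~\ref{certificate} and~\ref{torsion_free} and Example~\ref{sharp_tf}
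place it between $\max\bigl(2/(k+1),4/(k+C\sqrt k)\bigr)$ and $4/(k+1)$, and
our constant $C$ depends on the genus.

\end{document}
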